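\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Infinitely many solutions of critical growth anisotropic quasilinear elliptic systems for every positive parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study a $(p,q)$-Laplacian system with two critical Sobolev terms and a subcritical coupling $\lambda |u|^a |v|^b$ in a bounded domain of $\R^N$. Marinho and Perera found finitely many solutions for restricted values of $\lambda$ when $\gamma = a/p + b/q \ge 1$, and infinitely many for small $\lambda$ when $\gamma < 1$. We obtain infinitely many solutions for every $\lambda > 0$. No further hypothesis is needed when $\gamma < 1$. When $\gamma \ge 1$ we assume an explicit inequality between the exponents, which always holds in high dimensions, and we show that it is optimal for solutions whose energy does not exceed the compactness threshold. In balls, and in other domains with two rotational symmetries, we remove this inequality in all dimensions $N \ge 4$.
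\end{abstract}

{\small \tableofcontents}

\section{Introduction}

This paper is concerned with the number of weak solutions of the system
\begin{equation} \label{sys}
\left\{\begin{aligned}
- \Delta_p u & = \frac{\lambda a}{a + b}\, |u|^{a-2}\, |v|^b\, u + |u|^{p^\ast - 2}\, u && \text{in } \Omega\\[5pt]
- \Delta_q v & = \frac{\lambda b}{a + b}\, |u|^a\, |v|^{b-2}\, v + |v|^{q^\ast - 2}\, v && \text{in } \Omega\\[5pt]
u = v & = 0 && \text{on } \partial \Omega.
\end{aligned}\right.
\end{equation}
Throughout, $\Omega \subset \R^N$ is a bounded domain, $1 < p, q < N$, $p^\ast = Np/(N - p)$, $q^\ast = Nq/(N - q)$, $\lambda > 0$, and the exponents $a, b > 1$ are subcritical in the sense that
\[
\theta := N \left(1 - \frac{a}{p^\ast} - \frac{b}{q^\ast}\right) > 0.
\]

Marinho and Perera \cite{MP} introduced the parameter
\[
\gamma = \frac{a}{p} + \frac{b}{q}
\]
and proved three multiplicity results for \eqref{sys}. For $\gamma = 1$ they obtained $m$ pairs of solutions when $\lambda$ lies in a left neighborhood of a minimax eigenvalue of multiplicity $m$. For $\gamma > 1$ they obtained $m$ pairs when $\lambda$ exceeds a number depending on $m$. For $\gamma < 1$ they obtained infinitely many solutions when $\lambda$ is small. Gloss et al.\ \cite{GMP} proved results of the same three types when one critical term has the opposite sign. For $p = q$ and convex couplings, one nontrivial solution for every $\lambda > 0$ was found in \cite{GRMP} under dimensional assumptions.

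For a single equation with a $p$-linear perturbation, infinitely many solutions for every $\lambda > 0$ were obtained by Devillanova and Solimini \cite{DS} ($p = 2$, $N \ge 7$) and by Cao et al.\ \cite{CPY} ($N > p^2 + p$); see Liu et al.\ \cite{LZL} for a competitive system with $p = q$. Their approach rests on the compactness of bounded sequences of solutions of approximating problems. We will prove results of this kind for \eqref{sys} by different means. Indeed, our solutions show that a bounded sequence of solutions of \eqref{sys} need not be compact, however large $N$ is.

Let $W = W^{1,p}_0(\Omega) \times W^{1,q}_0(\Omega)$ and let $|\cdot|_s$ be the $L^s$-norm. For $w = (u,v) \in W$ we write $\norm{u} = |\nabla u|_p$, $\norm{v} = |\nabla v|_q$, and $\norm{w} = \norm{u} + \norm{v}$. Solutions of \eqref{sys} are the critical points of
\[
E(w) = \frac{\norm{u}^p}{p} + \frac{\norm{v}^q}{q} - \lambda J(w) - \frac{|u|_{p^\ast}^{p^\ast}}{p^\ast} - \frac{|v|_{q^\ast}^{q^\ast}}{q^\ast}, \qquad J(w) = \frac{1}{a + b} \int_\Omega |u|^a\, |v|^b\, dx.
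\]
Every solution satisfies
\begin{equation} \label{neh}
\norm{u}^p = a \lambda J(w) + |u|_{p^\ast}^{p^\ast}, \qquad \norm{v}^q = b \lambda J(w) + |v|_{q^\ast}^{q^\ast},
\end{equation}
and therefore
\begin{equation} \label{en}
E(w) = \lambda\, (\gamma - 1)\, J(w) + \frac{1}{N} \left(|u|_{p^\ast}^{p^\ast} + |v|_{q^\ast}^{q^\ast}\right).
\end{equation}
We call a solution fully nontrivial if $u \ne 0$ and $v \ne 0$. Let $S_p$ be the best constant in the Sobolev inequality $S_p\, |u|_{p^\ast}^p \le |\nabla u|_p^p$ on $\D^{1,p}(\R^N)$, and set
\[
c_p^\ast = \frac{1}{N}\, S_p^{N/p}, \qquad c_q^\ast = \frac{1}{N}\, S_q^{N/q}, \qquad c^\ast = \min \set{c_p^\ast,c_q^\ast}.
\]
All the solutions found in \cite{MP} lie below the compactness threshold $c^\ast$.

Our starting point is that $E$ is even in $v$ alone, and that for fixed $u$ the coupling is $q$-sublinear in $v$ when $b < q$, as is always the case when $\gamma = 1$. If $u$ is close to a Sobolev extremal, then small values of $v$ lower the energy in arbitrarily many directions. We compare this gain with the cost of cutting off the extremal.

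\subsection{The case $\gamma = 1$}

Here no relation between $\lambda$ and the eigenvalues is required.

\begin{theorem} \label{T1}
Assume that $\gamma = 1$ and
\begin{equation} \label{dim1}
N \ge p^2 + p\, (p - 1)\, \frac{b}{a}.
\end{equation}
Then for every $\lambda > 0$, system \eqref{sys} has a sequence of solutions $w_k = (u_k,v_k)$ such that $u_k > 0$, $v_k \ne 0$, $0 < E(w_k) \le c_p^\ast$, and
\[
E(w_k) \to c_p^\ast, \qquad \norm{v_k} \to 0, \qquad u_k \rightharpoonup 0, \qquad \norm{u_k}^p \to S_p^{N/p}.
\]
In particular, there are infinitely many fully nontrivial solutions.
\end{theorem}

We do not assume that $c_p^\ast \le c_q^\ast$. So here and in the next theorem the roles of $(u,p,a)$ and $(v,q,b)$ may be exchanged.

\subsection{The case $\gamma > 1$}

\begin{theorem} \label{T2}
Assume that $\gamma > 1$ and
\begin{equation} \label{dim2}
\theta < \left(1 - \frac{b}{q}\right) \frac{N - p}{p - 1}.
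\end{equation}
Then the conclusion of Theorem \ref{T1} holds for every $\lambda > 0$.
\end{theorem}

When $p = q = 2$, inequality \eqref{dim2} reads $a > 4/(N - 2)$. When $\gamma = 1$ we have $\theta = a + b$ and $1 - b/q = a/p$, so \eqref{dim1} is \eqref{dim2} with equality allowed.

\subsection{The case $\gamma < 1$}

In this case the smallness of $\lambda$ assumed in \cite{MP} can simply be dropped.

\begin{theorem} \label{T3}
Assume that $\gamma < 1$. Then for every $\lambda > 0$, system \eqref{sys} has a sequence of fully nontrivial solutions $w_k \to 0$ with $E(w_k) < 0$.
\end{theorem}

In high dimensions the three theorems together cover all couplings.

\begin{corollary} \label{C1}
Let $r = \max \set{p,q}$. If $N \ge \max \set{4,2r^2 - r}$, then system \eqref{sys} has infinitely many fully nontrivial solutions for all subcritical $a, b > 1$ and all $\lambda > 0$.
\end{corollary}

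\subsection{Optimality}

For $\gamma \ge 1$, let $(A_p)$ denote condition \eqref{dim1} if $\gamma = 1$ and condition \eqref{dim2} if $\gamma > 1$. Let $(A_q)$ be the condition obtained by exchanging $(p,a)$ and $(q,b)$. Up to the compactness threshold these conditions cannot be improved, including their treatment of the case of equality.

\begin{theorem} \label{T4}
Assume that $\gamma \ge 1$. Then the following are equivalent:
\begin{enumerate}
\item[$(i)$] for every $\lambda > 0$, system \eqref{sys} has infinitely many solutions with $E \le c^\ast$;
\item[$(ii)$] there are arbitrarily small $\lambda > 0$ for which it has a nonzero solution with $E \le c^\ast$;
\item[$(iii)$] $c^\ast = c_p^\ast$ and $(A_p)$ holds, or $c^\ast = c_q^\ast$ and $(A_q)$ holds.
\end{enumerate}
\end{theorem}

\subsection{Symmetric domains}

By Theorem \ref{T4}, when both conditions fail and $\lambda$ is small, solutions must be sought above the threshold. We can do this in the presence of symmetry. For $N \ge 4$, write the points of $\R^N$ as $x = (z_1,z_2,y) \in \C \times \C \times \R^{N-4}$.

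\begin{theorem} \label{T5}
Assume that $\gamma \ge 1$, $N \ge 4$, $0 \in \Omega$, and $\Omega$ is invariant under all the rotations $x \mapsto (e^{i \alpha} z_1,e^{i \beta} z_2,y)$. Then for every $\lambda > 0$, system \eqref{sys} has a sequence of solutions $w_m$, both of whose components change sign, such that $E(w_m) \to \infty$.
\end{theorem}

Together with Theorem \ref{T3}, this gives a statement with no condition on the exponents.

\begin{corollary}
If $\Omega$ is a ball and $N \ge 4$, then system \eqref{sys} has infinitely many fully nontrivial solutions for all $p, q \in (1,N)$, all subcritical $a, b > 1$, and all $\lambda > 0$.
\end{corollary}

\begin{remark}
Rotational symmetry was used to obtain infinitely many solutions of a single semilinear equation by Fortunato and Jannelli \cite{FJ}. We concentrate sign-changing entire solutions of the kind constructed by Clapp and Lopez Rios \cite{CL}, after showing that they can be made to decay faster than any prescribed power. Sign-changing bubbles were also used to overcome a dimensional restriction by Sun et al.\ \cite{SWY}, for the Br\'ezis-Nirenberg problem in the three-dimensional ball.
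\end{remark}

\begin{remark}
It is natural to ask whether \eqref{sys} always has infinitely many solutions. We leave this open when $\gamma \ge 1$, neither $(A_p)$ nor $(A_q)$ holds, and Theorem \ref{T5} does not apply. In that range the existence results of \cite{MP} are not superseded. We do not consider the nonlocal systems of \cite{MP}.
\end{remark}

The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{An abstract multiplicity result in product spaces}

The following theorem is a variant, for functionals that are even in one variable only, of Clark's theorem \cite{Cl} in the refined form due to Kajikiya \cite{Ka} and Liu and Wang \cite{LW}. It requires no compactness along sequences whose second component tends to zero, which is essential for Theorems \ref{T1} and \ref{T2}.

Let $W_1$ and $W_2$ be Banach spaces, give $W_1 \times W_2$ the sum norm, and let $T(u,v) = (u,-v)$. Let $O \subset W_1 \times W_2$ be open with $T(O) = O$, and let $\Phi \in C^1(O,\R)$ satisfy $\Phi \circ T = \Phi$. Fix $r > 0$ and set
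\[
D = \set{(u,v) \in O : \Phi(u,v) \le 0,\ \norm{v} \le r}.
\]

\begin{theorem} \label{abs}
Assume that $D$ is closed in $W_1 \times W_2$ and that the following hold.
\begin{enumerate}
\item[$(H_1)$] For each $\eps > 0$, some weak neighborhood of $0$ in $W_2$ is disjoint from the set $\set{v : (u,v) \in D,\ \Phi(u,v) \le - \eps \text{ for some } u}$.
\item[$(H_2)$] Every sequence $(u_j,v_j) \in D$ with $\Phi'(u_j,v_j) \to 0$ and $\inf_j \norm{v_j} > 0$ has a convergent subsequence.
\item[$(H_3)$] For all $n \ge 1$ and $\rho > 0$, there is a continuous map $h$ from the sphere $\mathbb S^n$ into $D \cap \set{\Phi < 0,\ \norm{v} < \rho}$ such that $h(- \xi) = T h(\xi)$.
\end{enumerate}
Then $\Phi$ has a sequence of critical points $(u_k,v_k) \in D$ with $v_k \ne 0$ and $v_k \to 0$.
\end{theorem}

\begin{proof}
Suppose not. Then for some $\rho \in (0,r/2)$ there is no critical point in $D$ with $0 < \norm{v} \le 2 \rho$. By $(H_2)$, there is a $c_0 > 0$ such that
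\begin{equation} \label{ann}
\norm{\Phi'} \ge c_0 \quad \text{on } D \cap \set{\rho \le \norm{v} \le 2 \rho}.
\end{equation}
Let $t_0 = c_0 \rho/4$. By $(H_1)$, there are an $n \ge 1$ and a bounded linear map $L : W_2 \to \R^n$ such that $Lv \ne 0$ whenever $(u,v) \in D$ and $\Phi(u,v) \le - t_0$. Take $h$ as in $(H_3)$ for these $n$ and $\rho$, and let $- \eps = \max \Phi \circ h < 0$. By $(H_1)$ again, $\norm{v}$ is bounded away from zero on the closed set
\[
D_\eps = D \cap \set{\Phi \le - \eps,\ \norm{v} \le 2 \rho}.
\]
So $\norm{\Phi'}$ is bounded away from zero on $D_\eps$ by $(H_2)$.

On the set of regular points of $\Phi$ there is a locally Lipschitz vector field $Y$ with $\Phi'\, Y \ge 1$ and $\norm{Y} \le 2/\norm{\Phi'}$. Replacing it with $(Y + T \circ Y \circ T)/2$, we may assume that it commutes with $T$. Consider the solution of $\dot{w} = - Y(w)$ with $w(0) = h(\xi)$. Along it $\Phi$ decreases at rate at least $1$. By \eqref{ann}, it takes time at least $2 t_0$ for $\norm{v}$ to increase from $\rho$ to $2 \rho$. So up to time $t_0$ the solution stays in $D_\eps$, where $Y$ is bounded. It therefore exists on $[0,t_0]$, and $\Phi(w(t_0)) \le - t_0$. Then $\xi \mapsto L v(t_0)$ is an odd continuous map from $\mathbb S^n$ to $\R^n \setminus \set{0}$, contradicting the Borsuk-Ulam theorem.
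\end{proof}

\section{Sobolev quotients}

In this section and in the proofs we write
\[
\kappa = \frac{N - p}{p - 1}, \qquad \sigma = \frac{N}{\kappa}, \qquad \delta(u) = \norm{u}^p - S_p\, |u|_{p^\ast}^p.
\]

\subsection{A remainder term}

For $p = 2$, inequality \eqref{weak} below is due to Br\'ezis and Lieb \cite{BL2}, whose device of adding a constant to $u$ we borrow. For related inequalities with general $p$, see Egnell et al.\ \cite{EPT} and Deng and Tian \cite{DT}. We include a proof of the form that we need.

\begin{lemma} \label{rem}
For all $u \in W^{1,p}_0(\Omega)$ and $t > 0$,
\begin{equation} \label{weak}
t\, \big|\set{|u| > t}\big|^{1/\sigma} \le C\, \delta(u)^{1/p}.
\end{equation}
Consequently, for $1 \le s < p^\ast$,
\begin{equation} \label{interp}
|u|_s \le C\, \delta(u)^{\tau/p}\, |u|_{p^\ast}^{1 - \tau},
\end{equation}
where $\tau = 1$ if $s < \sigma$, $\tau \in (0,1)$ is arbitrary if $s = \sigma$, and $\tau = \frac{Np}{\kappa} \big(\frac{1}{s} - \frac{1}{p^\ast}\big)$ if $s > \sigma$.
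\end{lemma}

\begin{proof}
We may assume that $u \ge 0$ and $|u|_{p^\ast} = 1$. Let $\delta = \delta(u)$ and $M = \int_\Omega u^{p^\ast - 1}\, dx$, and fix $\eta \in C^\infty_c(\R^N)$ with $\eta = 1$ on $\Omega$. The H\"older inequality gives
\[
|u + t \eta|_{p^\ast} \ge \int_\Omega u^{p^\ast - 1}\, (u + t)\, dx = 1 + tM.
\]
Since $\nabla \eta = 0$ on $\Omega$ and $\nabla u = 0$ a.e.\ outside $\Omega$, it follows that
\[
S_p + \delta + t^p\, |\nabla \eta|_p^p = |\nabla (u + t \eta)|_p^p \ge S_p\, (1 + ptM) \quad \forall t > 0.
\]
Optimizing in $t$ gives $M \le C \delta^{(p-1)/p}$. Next,
\[
\norm{(u - t)^+}^p \ge S_p\, |(u - t)^+|_{p^\ast}^{p^\ast} \ge S_p\, (1 - p^\ast tM),
\]
and hence
\[
S_p\, t^p\, \big|\set{u > t}\big|^{p/p^\ast} \le \norm{\min \set{u,t}}^p = \norm{u}^p - \norm{(u - t)^+}^p \le \delta + Ct\, \delta^{(p-1)/p}.
\]
Since $p/p^\ast = (p - 1)/\sigma$, this gives \eqref{weak} for $t \ge \delta^{1/p}$. For smaller $t$, \eqref{weak} holds because $|\Omega| < \infty$.

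The distribution function of $u$ is thus at most $\min \set{|\Omega|,C \delta^{\sigma/p}\, t^{- \sigma},t^{- p^\ast}}$. Integrating it against $t^{s-1}$ gives \eqref{interp} for $s \ne \sigma$. The case $s = \sigma$ follows from the case $s > \sigma$ and the H\"older inequality.
\end{proof}

\subsection{Test functions}

We use a truncated extremal, as in Br\'ezis and Nirenberg \cite{BN}, together with a whole sphere of second components. Note that $(A_p)$ implies $b < q$.

\begin{lemma} \label{test}
Assume that $\gamma \ge 1$ and $(A_p)$ holds, and let $n \ge 1$. For small $\eps > 0$ there are a nonnegative $u_\eps \in W^{1,p}_0(\Omega)$ with $|u_\eps|_{p^\ast} = 1$, an odd continuous map $g_\eps$ from $\mathbb S^n$ to the unit sphere of $W^{1,q}_0(\Omega)$, and a number $\mu_\eps > 0$ such that
\[
\delta(u_\eps) \le C \eps^\kappa, \qquad J(u_\eps,g_\eps(\xi)) \ge \mu_\eps \quad \forall \xi \in \mathbb S^n.
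\]
Moreover, $\mu_\eps \to 0$ and $\eps^\kappa = o\big(\mu_\eps^{q/(q-b)}\big)$ as $\eps \to 0$.
\end{lemma}

\begin{proof}
After a translation, $\Omega$ contains a ball $B_R(0)$. By Talenti \cite{Ta}, a multiple $U$ of $(1 + |x|^{p/(p-1)})^{-(N-p)/p}$ satisfies $|U|_{p^\ast} = 1$ and $|\nabla U|_p^p = S_p$. Let $U_\eps = \eps^{- N/p^\ast}\, U(\cdot/\eps)$ and let $t_\eps \le C \eps^{\kappa/p}$ be its value on $\partial B_R(0)$. Since $U \in L^{p^\ast - 1}(\R^N)$,
\[
1 \ge |(U_\eps - t_\eps)^+|_{p^\ast}^{p^\ast} \ge 1 - p^\ast\, t_\eps \int_{\R^N} U_\eps^{p^\ast - 1}\, dx \ge 1 - C \eps^{\kappa/p + (N-p)/p} = 1 - C \eps^\kappa.
\]
So $u_\eps = (U_\eps - t_\eps)^+/|(U_\eps - t_\eps)^+|_{p^\ast}$ satisfies $\delta(u_\eps) \le C \eps^\kappa$. Moreover,
\[
u_\eps(x) \ge c\, \eps^{\kappa/p}\, |x|^{- \kappa} \quad \text{for } \eps \le |x| \le R/2.
\]

Identify $\mathbb S^n$ with the unit sphere, for the norm $|\nabla \cdot|_q$, of an $(n + 1)$-dimensional subspace of $C^\infty_c(\set{1 < |x| < 2})$. For $\xi \in \mathbb S^n$ and $\eps \le \rho \le R/4$, let $\xi_\rho = \rho^{- N/q^\ast} \xi(\cdot/\rho)$. Then $\norm{\xi_\rho} = 1$. Since $|\xi|_b$ is bounded away from zero on $\mathbb S^n$,
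\begin{equation} \label{gain}
J(u_\eps,\xi_\rho) \ge c\, \eps^{a \kappa/p}\, \rho^{N - a \kappa - bN/q^\ast} = c\, \eps^{a \kappa/p}\, \rho^{\theta - a \kappa/p}.
\end{equation}
If $\theta < (1 - b/q)\, \kappa$, take $g_\eps(\xi) = \xi_\eps$ and $\mu_\eps = c\, \eps^\theta$.

Otherwise $\gamma = 1$ and $\theta = (1 - b/q)\, \kappa = a \kappa/p$, so the right-hand side of \eqref{gain} does not depend on $\rho$. Let $l$ be the number of integers $i \ge 0$ with $2^i \eps \le R/4$, and take
\[
g_\eps(\xi) = l^{-1/q} \sum_{i=0}^{l-1} \xi_{2^i \eps}.
\]
The summands have disjoint supports. So $\norm{g_\eps(\xi)} = 1$, and by \eqref{gain} we may take $\mu_\eps = c\, (l \eps^\kappa)^{1 - b/q}$. Since $l$ is comparable to $|\log \eps|$, the conclusion follows.
\end{proof}

\subsection{Equivariant extremals} \label{equiv}

Let $N \ge 4$ and $m \ge 2$. Let $G_m$ be the compact group generated by the isometries
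\[
x \mapsto (e^{i \alpha} z_1,e^{i \alpha} z_2,y) \ \ (\alpha \in \R), \qquad x \mapsto (e^{i \pi/m} z_1,z_2,y), \qquad x \mapsto (\bar{z}_1,\bar{z}_2,y).
\]
The polynomial $P_m(x) = \operatorname{Im} \big((z_1 \bar{z}_2)^m\big)$ satisfies $P_m \circ g = \chi(g)\, P_m$ for a homomorphism $\chi : G_m \to \set{\pm 1}$. Set
\[
\D^{1,p}_m = \set{u \in \D^{1,p}(\R^N) : u \circ g = \chi(g)\, u \ \ \forall g \in G_m}, \qquad S_{p,m} = \inf_{u \in \D^{1,p}_m \setminus \set{0}} \frac{|\nabla u|_p^p}{|u|_{p^\ast}^p}.
\]
Averaging $\chi(g)\, u \circ g$ over $G_m$ gives a projection of norm one onto $\D^{1,p}_m$. It follows that smooth functions with compact support are dense in $\D^{1,p}_m$. It also follows that, at a point of $\D^{1,p}_m$, the derivative of a functional invariant under this action has the same norm on $\D^{1,p}_m$ as on the whole space.

Every point of $\set{P_m = 0}$ is fixed by some $g$ with $\chi(g) = -1$. If $z_1$ or $z_2$ is zero, rotate that variable by $\pi/m$. Otherwise reflect each of the two variables in the line that it spans. So continuous functions in $\D^{1,p}_m$ vanish on $\set{P_m = 0}$.

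We will use the following known results.
\begin{enumerate}
\item[$(F_1)$] (Solimini \cite{So}) If $(u_j)$ is bounded in $\D^{1,p}(\R^N)$ and does not tend to zero in $L^{p^\ast}$, then for some $\eps_j > 0$ and $x_j \in \R^N$, a subsequence of $\eps_j^{N/p^\ast} u_j(x_j + \eps_j\, \cdot)$ has a nonzero weak limit.
\item[$(F_2)$] (Boccardo and Murat \cite{BM}) Let $B$ be a bounded open set and let $u_j \rightharpoonup u$ in $W^{1,p}(B)$. If $- \Delta_p u_j = f_j + g_j$, where $f_j \to 0$ in $W^{-1,p'}(B)$ and $(g_j)$ is bounded in $L^1(B)$, then $\nabla u_j \to \nabla u$ a.e.\ along a subsequence.
\item[$(F_3)$] (V\'etois \cite[Theorem 1.1 and Lemma 2.1]{Ve}) If $U \in \D^{1,p}(\R^N)$ solves $- \Delta_p U = \Lambda\, |U|^{p^\ast - 2}\, U$ with $\Lambda > 0$, then $U \in C^1(\R^N)$ and $|U(x)| \le C\, (1 + |x|)^{- \kappa}$.
\item[$(F_4)$] (DiBenedetto \cite{Di}, Tolksdorf \cite{To}) If $|u| \le 1$ and $|\Delta_p u| \le 1$ in $B_1$, then $|\nabla u| \le C_0$ in $B_{1/2}$, where $C_0$ depends only on $N$ and $p$.
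\end{enumerate}
Part $(i)$ below follows the method of \cite{CL}. Parts $(ii)$ and $(iii)$ are the reasons for our choice of groups.

\begin{proposition} \label{ext}
\begin{enumerate}
\item[$(i)$] $S_{p,m}$ is attained by a function $U \in C^1(\R^N)$ with $|U|_{p^\ast} = 1$ that is nonzero almost everywhere.
\item[$(ii)$] $c\, m^2 \le S_{p,m}^{N/p} \le C m^2$, with constants depending only on $N$ and $p$.
\item[$(iii)$] Given $L > 0$, if $m$ is sufficiently large, then $|U(x)| + |\nabla U(x)| = O(|x|^{-L})$ as $|x| \to \infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ By Ekeland's variational principle, there is a minimizing sequence with $|u_j|_{p^\ast} = 1$ and $- \Delta_p u_j - S_{p,m}\, |u_j|^{p^\ast - 2}\, u_j \to 0$ in the dual of $\D^{1,p}(\R^N)$. Take $\eps_j$ and $x_j$ as in $(F_1)$. For some $R$, the integral of $|u_j|^{p^\ast}$ over $B_{R \eps_j}(x_j)$ is bounded away from zero. The distance from $x_j$ to $Z = \set{z_1 = z_2 = 0}$ is $O(\eps_j)$, since otherwise this ball would have an unbounded number of disjoint images under $G_m$, each with the same integral. So we may take $x_j \in Z$. Then the rescaled sequence and its weak limit $U \ne 0$ lie in $\D^{1,p}_m$. By $(F_2)$,
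\begin{equation} \label{limeq}
- \Delta_p U = S_{p,m}\, |U|^{p^\ast - 2}\, U.
\end{equation}
So $S_{p,m}\, |U|_{p^\ast}^p \le |\nabla U|_p^p = S_{p,m}\, |U|_{p^\ast}^{p^\ast}$. Since $0 < |U|_{p^\ast} \le 1$, it follows that $|U|_{p^\ast} = 1$ and that $U$ is a minimizer.

By $(F_3)$, $U$ is $C^1$, so it vanishes on $\set{P_m = 0}$. Hence $|U| \operatorname{sgn} P_m$ is also a minimizer, and we rename it $U$. It again solves \eqref{limeq} and is $C^1$. The group permutes the components of $\set{P_m \ne 0}$ transitively, so $U$ vanishes identically on none of them. By the strong maximum principle \cite{Va}, $U \ne 0$ wherever $P_m \ne 0$.

$(ii)$ Fix a nonzero smooth function $\psi$ with compact support in the unit ball of $\R^{N-2}$, and let
\[
u(x) = \psi\big(m\, (|z_1| - 1),m\, (|z_2| - 1),my\big) \sin \big(m \arg (z_1 \bar{z}_2)\big).
\]
Then $u \in \D^{1,p}_m$, $|\nabla u|_p^p \le C m^{p+2-N}$, and $|u|_{p^\ast}^{p^\ast} \ge c\, m^{2-N}$. This gives the upper bound.

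For the lower bound, let $u \in \D^{1,p}_m \cap C^\infty_c(\R^N)$ and set
\[
d(x) = \min \set{|z_1|,|z_2|}, \qquad f = |\nabla u|^p + (m/d)^p\, |u|^p.
\]
On each circle obtained by rotating $z_i$, every closed arc of length $\pi\, |z_i|/m$ contains a zero of $u$. So the one-dimensional Poincar\'e inequality gives $\int f\, dx \le C\, |\nabla u|_p^p$.

Let $B$ be the ball of radius $d(x)/m$ around a point $x$ with $d(x) > 0$. The $4m^2$ points $(e^{i \pi j/m} z_1,e^{i \pi l/m} z_2,y)$ belong to the orbit of $x$ and are at least $2 d(x)/m$ apart. Since $f$ is $G_m$-invariant, it follows that $\int_B f\, dx \le C m^{-2}\, |\nabla u|_p^p$. Since $d$ is comparable to $d(x)$ on $B$, the Sobolev inequality on $B$ gives
\[
\int_B |u|^{p^\ast}\, dx \le C \left(\int_B f\, dx\right)^{p^\ast/p} \le C \left(m^{-2}\, |\nabla u|_p^p\right)^{p^\ast/p - 1} \int_B f\, dx.
\]
By the Besicovitch covering theorem, $\set{u \ne 0}$ can be covered by such balls with overlap bounded in terms of $N$. Summing gives $|u|_{p^\ast}^p \le C m^{-2p/N}\, |\nabla u|_p^p$.

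$(iii)$ Let $M(R) = \sup_{|x| \ge R} |U(x)|$. By $(F_3)$, $R^p\, M(R)^{p^\ast - p} \to 0$ as $R \to \infty$. So for $|x| = 2R$ large, $(F_4)$ applies to $U(x + R\, \cdot)/M(R)$ and gives
\begin{equation} \label{grad}
|\nabla U| \le C_0\, M(R)/R \quad \text{in } B_{R/2}(x).
\end{equation}
Rotating $z_1$ by an angle at most $\pi/2m$, we reach a zero of $U$ within distance $\pi R/m$ of $x$. So $|U(x)| \le \pi C_0\, M(R)/m$ if $m \ge 7$. If also $m \ge 2^L \pi C_0$, then $M(2R) \le 2^{-L} M(R)$ for all large $R$. Hence $M(R) = O(R^{-L})$, and \eqref{grad} gives the estimate for $\nabla U$.
\end{proof}

\section{Local Palais-Smale condition}

Let $J_+$ and $E_+$ be the $C^1$-functionals obtained from $J$ and $E$ by replacing $u$ with $u^+$ in the terms without gradients. Testing with $(u^-,0)$ shows that critical points of $E_+$ are solutions of \eqref{sys} with $u \ge 0$. The following standard splitting lemma (compare \cite[Lemma 4.1]{MP}) provides all the compactness that we need.

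\begin{lemma} \label{PS}
Let $w_j = (u_j,v_j)$ be bounded in $W$ with $E'(w_j) \to 0$. Then, along a subsequence, $w_j$ converges weakly to a critical point $w = (u,v)$ of $E$, $J(w_j) \to J(w)$, and
\[
\norm{u_j - u}^p \to \ell_1, \qquad \norm{v_j - v}^q \to \ell_2, \qquad E(w_j) \to E(w) + \frac{\ell_1 + \ell_2}{N}.
\]
Here $\ell_1 = 0$ or $\ell_1 \ge S_p^{N/p}$, and $\ell_2 = 0$ or $\ell_2 \ge S_q^{N/q}$. The same holds for $E_+$ and $J_+$. If $w_j \in \D^{1,p}_m \times \D^{1,q}_m$, then $S_p$ and $S_q$ may be replaced with $S_{p,m}$ and $S_{q,m}$.
\end{lemma}

\begin{proof}
We may assume that $w_j \to w$ weakly and a.e., and that the limits $\ell_1$ and $\ell_2$ exist. Since $\theta > 0$, $|u_j|^a\, |v_j|^b$ is bounded in $L^s(\Omega)$ for some $s > 1$, so $J(w_j) \to J(w)$. The right-hand sides in \eqref{sys}, evaluated at $w_j$, are bounded in $L^{(p^\ast)'}(\Omega)$ and $L^{(q^\ast)'}(\Omega)$, respectively. By $(F_2)$ we may then assume that the gradients converge a.e., so $E'(w) = 0$.

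Subtracting the first identity in \eqref{neh} from $E'(w_j)\, (u_j,0) = o(1)$ and using the Br\'ezis-Lieb lemma \cite{BL1} gives $|u_j - u|_{p^\ast}^{p^\ast} \to \ell_1$. The Sobolev inequality for $u_j - u$ then gives $S_p\, \ell_1^{p/p^\ast} \le \ell_1$, with $S_{p,m}$ in place of $S_p$ in the equivariant case. The second component is treated in the same way, and the formula for the energy follows from the same splittings. For $E_+$ we get $|u_j^+ - u^+|_{p^\ast}^{p^\ast} \to \ell_1$ instead, and use $|u_j^+ - u^+| \le |u_j - u|$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}} \label{main}

We remove the mountain pass direction of the first component and apply Theorem \ref{abs}. Consider
\[
t \mapsto \frac{A t^p}{p} - \frac{t^{p^\ast}}{p^\ast} - \nu t^a, \quad t > 0.
\]
For $\nu = 0$ this function has a nondegenerate maximum at $t = A^{1/(p^\ast - p)}$, with value $A^{N/p}/N$. By the implicit function theorem, this point continues to a smooth family of critical points $t(A,\nu) \in [c,C]$, defined near $[S_p,S_p + 1] \times [0,\nu_0]$ for some $\nu_0 > 0$. The critical value $\varphi(A,\nu)$ satisfies $\partial_\nu \varphi = - t(A,\nu)^a$, so on this rectangle
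\begin{equation} \label{phi}
\frac{A^{N/p}}{N} - C \nu \le \varphi(A,\nu) \le \frac{A^{N/p}}{N} - c\, \nu.
\end{equation}

For $w = (u,v) \in W$ with $u^+ \ne 0$, set
\[
\widehat{u} = u/|u^+|_{p^\ast}, \qquad A(w) = \norm{\widehat{u}}^p \ge S_p, \qquad \nu(w) = \lambda J_+(\widehat{u},v).
\]
With $q_1 = b/(1 - a/p^\ast) \in (1,q^\ast)$, the H\"older inequality gives
\begin{equation} \label{nu}
0 \le \nu(w) \le C\, |v|_{q_1}^b \le C \norm{v}^b.
\end{equation}
Let $O = \set{w \in W : u^+ \ne 0,\ A(w) < S_p + 1,\ \norm{v} < 2r}$. We take $r > 0$ so small that $(2r)^q < S_q^{N/q}$ and that $\nu(w) \le \nu_0$ and $|v|_{q^\ast}^{q^\ast}/q^\ast \le \norm{v}^q/q$ on $O$. For $w \in O$, define
\[
\Pi(w) = \big(t(A(w),\nu(w))\, \widehat{u},v\big), \qquad \Phi(w) = E_+(\Pi(w)) - c_p^\ast + \big(|u^+|_{p^\ast} - 1\big)^2.
\]
Then $\Phi$ is $C^1$ and even in $v$, and
\begin{equation} \label{red}
E_+(\Pi(w)) = \varphi(A(w),\nu(w)) + \frac{\norm{v}^q}{q} - \frac{|v|_{q^\ast}^{q^\ast}}{q^\ast}.
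\end{equation}
By \eqref{phi},
\begin{equation} \label{low}
\Phi(w) \ge \frac{A(w)^{N/p} - S_p^{N/p}}{N} + \big(|u^+|_{p^\ast} - 1\big)^2 - C \nu(w).
\end{equation}
Decreasing $r$ if necessary, we see from \eqref{nu} and \eqref{low} that $A(w) \le S_p + 1/2$ and $1/2 \le |u^+|_{p^\ast} \le 3/2$ on $D = \set{w \in O : \Phi(w) \le 0,\ \norm{v} \le r}$. So $D$ is closed and bounded in $W$.

We first verify $(H_1)$. If $w \in D$ and $\Phi(w) \le - \eps$, then \eqref{low} and \eqref{nu} give $|v|_{q_1} \ge c\, \eps^{1/b}$. The set of $v$ satisfying this inequality and $\norm{v} \le r$ is weakly compact since $q_1 < q^\ast$, and it does not contain $0$.

Next we verify $(H_2)$. By construction $E_+'(\Pi(w))\, (u,0) = 0$. So the derivative of the scalar factor in $\Pi$ does not contribute to the derivative of $E_+ \circ \Pi$, and
\begin{equation} \label{der}
(E_+ \circ \Pi)'(w)\, (\phi,\psi) = E_+'(\Pi(w)) \left(\frac{t(A(w),\nu(w))}{|u^+|_{p^\ast}}\, \phi,\psi\right).
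\end{equation}
In particular,
\begin{equation} \label{rad}
\Phi'(w)\, (u,0) = 2\, \big(|u^+|_{p^\ast} - 1\big)\, |u^+|_{p^\ast}.
\end{equation}
Let $w_j \in D$, $\Phi'(w_j) \to 0$, and $\inf_j \norm{v_j} > 0$. Then $|u_j^+|_{p^\ast} \to 1$ by \eqref{rad}, and hence $E_+'(\Pi(w_j)) \to 0$ by \eqref{der}. Apply Lemma \ref{PS} to the bounded sequence $\Pi(w_j)$, and let $w = (u,v)$ be its weak limit. Since $\ell_2 \le (2r)^q < S_q^{N/q}$, we have $\ell_2 = 0$, so $v \ne 0$. Then $E_+(w) = E(w) > 0$ by \eqref{en}, since $\gamma \ge 1$. On the other hand, $\Phi(w_j) \le 0$ gives
\[
E(w) + \frac{\ell_1}{N} \le c_p^\ast.
\]
So $\ell_1 < S_p^{N/p}$, and hence $\ell_1 = 0$. Thus a subsequence of $\Pi(w_j)$ converges strongly. Since $|u_j^+|_{p^\ast} \to 1$ and $t(A,\nu) \in [c,C]$, so does a subsequence of $w_j$.

To verify $(H_3)$, take $u_\eps$, $g_\eps$, and $\mu_\eps$ from Lemma \ref{test}. For small $\eps$ and $\tau > 0$, the point $(u_\eps,\tau g_\eps(\xi))$ is in $O$, and \eqref{red} and \eqref{phi} give
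\[
\Phi(u_\eps,\tau g_\eps(\xi)) \le C \eps^\kappa + \tau^q - 2 c_1\, \mu_\eps\, \tau^b \quad \forall \xi \in \mathbb S^n
\]
for some $c_1 > 0$ independent of $\eps$ and $\tau$. Choose $\tau = \tau_\eps = (c_1\, \mu_\eps)^{1/(q-b)}$, which tends to zero. The right-hand side becomes $C \eps^\kappa - (c_1\, \mu_\eps)^{q/(q-b)}$, which is negative for small $\eps$. So $h(\xi) = (u_\eps,\tau_\eps\, g_\eps(\xi))$ has the required properties.

Theorem \ref{abs} now gives critical points $\widetilde{w}_k \in D$ of $\Phi$ whose second components are nonzero and tend to zero. By \eqref{rad} and \eqref{der}, $w_k = (u_k,v_k) = \Pi(\widetilde{w}_k)$ is a critical point of $E_+$, and hence a solution of \eqref{sys}, with $E(w_k) = c_p^\ast + \Phi(\widetilde{w}_k) \le c_p^\ast$. This energy is positive by \eqref{en}. Since $u_k$ is nonnegative, nonzero, and $p$-superharmonic, it is positive. Finally, \eqref{nu} and \eqref{low} give $\nu(\widetilde{w}_k) \to 0$, $\Phi(\widetilde{w}_k) \to 0$, and $A(\widetilde{w}_k) \to S_p$. So $E(w_k) \to c_p^\ast$, $\norm{u_k}^p \to S_p^{N/p}$, and $\delta(u_k) \to 0$. The last limit and Lemma \ref{rem} give $u_k \rightharpoonup 0$. \qed

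\subsection{Proof of Theorem \ref{T3}}

We use Theorem \ref{abs} with $W_1 = \set{0}$, $W_2 = W$, and $\Phi = E$, defined on the whole space. If $r$ is small, then $E \ge - \lambda J$ on the ball $\norm{w} \le r$. Since $J$ is weakly continuous on this ball and $J(0) = 0$, $(H_1)$ holds. If $r$ is small, we also have $\ell_1 = \ell_2 = 0$ in Lemma \ref{PS} for sequences in this ball, so $(H_2)$ holds. For $\xi$ in the unit sphere of an $(n + 1)$-dimensional subspace of $C^\infty_c(\Omega)$,
\[
E(t^{1/p}\, \xi,t^{1/q}\, \xi) \le Ct - c\, t^\gamma.
\]
The right-hand side is negative for small $t > 0$, so $(H_3)$ holds.

We obtain nonzero solutions $w_k \to 0$. Along this sequence,
\[
|u_k|_{p^\ast}^{p^\ast} + |v_k|_{q^\ast}^{q^\ast} = o\big(\norm{u_k}^p + \norm{v_k}^q\big).
\]
So adding the identities in \eqref{neh} gives
\[
(a + b)\, \lambda J(w_k) = (1 + o(1))\, \big(\norm{u_k}^p + \norm{v_k}^q\big).
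\]
For large $k$ it follows that $J(w_k) > 0$, so $w_k$ is fully nontrivial, and \eqref{en} gives $E(w_k) = \lambda\, (\gamma - 1 + o(1))\, J(w_k) < 0$. \qed

\subsection{Proof of Corollary \ref{C1}}

By Theorem \ref{T3} we may assume that $\gamma \ge 1$, and by symmetry that $b/q \le \gamma/2$. The hypothesis implies $N > 2r$. We have
\[
0 < \theta = N - \frac{a}{p}\, (N - p) - \frac{b}{q}\, (N - q) \le N - (N - r)\, \gamma,
\]
so $\gamma < N/(N - r) < 2$. The inequality
\[
N - (N - r)\, \gamma \le \left(1 - \frac{\gamma}{2}\right) \frac{N - r}{r - 1}
\]
is affine in $\gamma$. It holds at $\gamma = 1$ since $N \ge 2r^2 - r$, and it holds strictly at $\gamma = N/(N - r)$. So it holds strictly in between. Its right-hand side is at most $(1 - b/q)\, \kappa$, so $(A_p)$ holds, and Theorem \ref{T1} or \ref{T2} applies. \qed

\subsection{Proof of Theorem \ref{T4}}

Theorems \ref{T1} and \ref{T2} show that $(iii)$ implies $(i)$, and $(i)$ clearly implies $(ii)$. Suppose that $(iii)$ fails, and let $w = (u,v)$ be a solution with $\lambda \le 1$ and $E(w) \le c^\ast$. We will show that $w = 0$ if $\lambda$ is small. The constants below do not depend on $w$ or $\lambda$.

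By \eqref{en},
\begin{equation} \label{mass}
|u|_{p^\ast}^{p^\ast} + |v|_{q^\ast}^{q^\ast} \le \min \set{S_p^{N/p},S_q^{N/q}}.
\end{equation}
After exchanging the components if necessary, we may assume that
\begin{equation} \label{wlog}
(A_p) \text{ fails} \quad \text{and} \quad |v|_{q^\ast}^{q^\ast} \le \beta\, S_q^{N/q}
\end{equation}
for a fixed $\beta < 1$. Indeed, if $c_p^\ast \ne c_q^\ast$, we arrange that $c_p^\ast < c_q^\ast$ and take $\beta = c_p^\ast/c_q^\ast$. If $c_p^\ast = c_q^\ast$, then both $(A_p)$ and $(A_q)$ fail, and one of the two terms on the left of \eqref{mass} is at most half of the right-hand side.

Let $X = \lambda J(w)$, which is bounded by \eqref{mass} and the H\"older inequality. By \eqref{mass} and \eqref{wlog},
\[
|u|_{p^\ast}^{p^\ast} \le S_p\, |u|_{p^\ast}^p, \qquad |v|_{q^\ast}^{q^\ast} \le \beta^{q/N} S_q\, |v|_{q^\ast}^q \le \beta^{q/N} \norm{v}^q.
\]
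So \eqref{neh} gives
\begin{equation} \label{X1}
\delta(u) \le aX, \qquad \norm{v}^q \le CX.
\end{equation}
With $s = a/(1 - b/q^\ast) \in (1,p^\ast)$, the H\"older and Sobolev inequalities then give
\begin{equation} \label{X2}
X \le C \lambda\, |u|_s^a\, X^{b/q}.
\end{equation}

We claim that $X \le C \lambda X$. If $b \ge q$, this follows from \eqref{X2} since $|u|_s$ and $X$ are bounded. Let $b < q$. Then $\tau$ in \eqref{interp} can be chosen so that
\begin{equation} \label{tau}
\frac{a \tau}{p} \ge 1 - \frac{b}{q}.
\end{equation}
To see this, note that $N\, (1/s - 1/p^\ast) = \theta/a$ and $N\, (1/\sigma - 1/p^\ast) = \kappa/p$, and consider three cases.
\begin{itemize}
\item If $s < \sigma$, then $\tau = 1$, and \eqref{tau} says that $\gamma \ge 1$.
\item If $s > \sigma$, then $a \tau/p = \theta/\kappa$, and \eqref{tau} holds because $(A_p)$ fails.
\item If $s = \sigma$, then $\theta = a \kappa/p$. For $\gamma = 1$ this is the case of equality in \eqref{dim1}, which is excluded. So $\gamma > 1$, and \eqref{tau} holds for $\tau$ close to $1$.
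\end{itemize}
Since $X$ and $|u|_{p^\ast}$ are bounded, \eqref{interp}, \eqref{X1}, and \eqref{tau} give $|u|_s^a \le C X^{1 - b/q}$. Together with \eqref{X2}, this proves the claim.

So $X = 0$ if $\lambda$ is small. Then $v = 0$ and $\delta(u) = 0$ by \eqref{X1}, and $u = 0$ by \eqref{weak}. \qed

\subsection{Proof of Theorem \ref{T5}}

The domain is invariant under each of the groups $G_m$ of Section \ref{equiv}. Let
\[
W_m = W \cap \big(\D^{1,p}_m \times \D^{1,q}_m\big), \qquad e_1 = S_{p,m}^{N/p}, \qquad e_2 = S_{q,m}^{N/q}, \qquad \omega = e_2/e_1.
\]
By Proposition \ref{ext} $(ii)$, $e_1$ and $e_2$ are comparable to $m^2$, so $\omega$ stays in a compact subset of $(0,\infty)$. For $w = (u,v) \in W_m$ with $u, v \ne 0$, set
\[
\widehat{u} = \frac{e_1^{1/p^\ast}\, u}{|u|_{p^\ast}}, \quad \widehat{v} = \frac{e_2^{1/q^\ast}\, v}{|v|_{q^\ast}}, \quad A = \frac{\norm{\widehat{u}}^p}{e_1}, \quad B = \frac{\norm{\widehat{v}}^q}{e_2}, \quad \nu = \frac{\lambda J(\widehat{u},\widehat{v})}{e_1}.
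\]
Then $A, B \ge 1$, and the H\"older inequality gives
\begin{equation} \label{small}
0 \le \nu \le C m^{- 2 \theta/N}.
\end{equation}
For $s, t > 0$,
\[
\frac{E(s \widehat{u},t \widehat{v})}{e_1} = \frac{A s^p}{p} - \frac{s^{p^\ast}}{p^\ast} + \omega \left(\frac{B t^q}{q} - \frac{t^{q^\ast}}{q^\ast}\right) - \nu s^a\, t^b.
\]
For $\nu = 0$ the right-hand side has a nondegenerate maximum in $(s,t)$. As in Section \ref{main}, for $A$ and $B$ near $[1,2]$ and small $|\nu|$, this point continues to a smooth family of critical points $(s,t) \in [c,C]^2$. For $\nu \ge 0$ the critical value $\varphi$ satisfies
\begin{equation} \label{phi2}
\frac{A^{N/p} + \omega B^{N/q}}{N} - C \nu \le \varphi \le \frac{A^{N/p} + \omega B^{N/q}}{N} - c\, \nu.
\end{equation}
The constants so far, and the admissible range of $\nu$, are independent of $m$.

For large $m$, \eqref{small} allows us to define, on $O = \set{w \in W_m : u, v \ne 0,\ A < 2,\ B < 2}$,
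\[
\Pi(w) = (s \widehat{u},t \widehat{v}), \qquad \Phi(w) = \frac{E(\Pi(w))}{e_1} - \frac{1 + \omega}{N} + \big(|u|_{p^\ast} - 1\big)^2 + \big(|v|_{q^\ast} - 1\big)^2.
\]
By \eqref{small} and \eqref{phi2}, $\Phi$ is bounded from below. For large $m$ they also give $A, B \le 3/2$ and $1/2 \le |u|_{p^\ast}, |v|_{q^\ast} \le 3/2$ on $\set{\Phi \le 0}$, so this set is closed and bounded in $W_m$. We take $m$ so large that, in addition, Proposition \ref{ext} $(iii)$ holds with $L = 2N$ for the extremals $U$ and $V$ of $S_{p,m}$ and $S_{q,m}$.

We now show that $\inf \Phi < 0$. In this paragraph the constants may depend on $m$. Let $\eta \in C^\infty_c(\Omega)$ be radial, with $0 \le \eta \le 1$ and $\eta = 1$ near $0$. Let $u_\eps$ and $v_\eps$ be the functions $\eta\, \eps^{- N/p^\ast}\, U(\cdot/\eps)$ and $\eta\, \eps^{- N/q^\ast}\, V(\cdot/\eps)$, normalized in $L^{p^\ast}$ and $L^{q^\ast}$, respectively. At $(u_\eps,v_\eps) \in W_m$, the decay of $U$ and $V$ gives
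\[
A \le 1 + C \eps^{pL - N} \le 1 + C \eps^N, \qquad B \le 1 + C \eps^{qL - N} \le 1 + C \eps^N.
\]
On the other hand,
\[
\nu \ge c\, \eps^\theta \int_{B_1(0)} |U|^a\, |V|^b\, dx,
\]
and the integral is positive by Proposition \ref{ext} $(i)$. Since $\theta < N$, \eqref{phi2} gives
\[
\Phi(u_\eps,v_\eps) \le C \eps^N - c\, \eps^\theta < 0
\]
for small $\eps$.

Ekeland's variational principle on $\set{\Phi \le 0}$ now gives a sequence $w_j$ with $\Phi(w_j) \to \inf \Phi < 0$ and $\Phi'(w_j) \to 0$. Since $E'(\Pi(w))$ vanishes on both $(u,0)$ and $(0,v)$, the analogs of \eqref{der} and \eqref{rad} hold in each component. So $|u_j|_{p^\ast} \to 1$, $|v_j|_{q^\ast} \to 1$, and $E'(\Pi(w_j)) \to 0$ in the dual of $W_m$. Since $E$ is invariant under $w \mapsto \chi(g)\, w \circ g$, averaging shows that this convergence also holds in the dual of $W$.

Apply Lemma \ref{PS} to $\Pi(w_j)$, and let $w = (u,v) \in W_m$ be the resulting solution. Since $\inf \Phi < 0$, \eqref{phi2} shows that $J(\Pi(w_j))$ is bounded away from zero for large $j$. So $J(w) > 0$. Hence $u$ and $v$ are nonzero, and they change sign since $w \in W_m$. Moreover,
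\[
E(w) + \frac{\ell_1 + \ell_2}{N} = \frac{e_1 + e_2}{N} + e_1 \inf \Phi < \frac{e_1 + e_2}{N},
\]
and $E(w) \ge 0$ by \eqref{en}. So we cannot have both $\ell_1 \ge e_1$ and $\ell_2 \ge e_2$, and therefore $\ell_1 = 0$ or $\ell_2 = 0$. The corresponding component of $\Pi(w_j)$ converges strongly, so $|u|_{p^\ast}^{p^\ast} \ge c\, e_1$ or $|v|_{q^\ast}^{q^\ast} \ge c\, e_2$, with $c$ independent of $m$. By \eqref{en}, the solution $w_m = w$ satisfies $E(w_m) \ge c\, m^2$. \qed

\end{document}
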